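# Global regularity in every dimension and the sharp infection threshold for a doubly haptotactic model of oncolytic virotherapy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Xu proved that solutions of a doubly haptotactic virotherapy system are bounded and converge to the virus-free state if the domain is planar and the replication rate satisfies $\beta<1$. We prove global classical solvability and boundedness in every dimension $n\ge2$, for all positive parameters and arbitrarily large data. We also determine the exact threshold for $\beta$. Convergence is exponential below it and of order $1/t$ at it, and above it the infection persists uniformly.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a smooth bounded domain, not necessarily convex. We consider

$$
\begin{cases}
u_t=D_1\Delta u-\xi_1\nabla\cdot(u\nabla v)+\mu u(1-u)-\rho uz,\\
w_t=D_2\Delta w-\xi_2\nabla\cdot(w\nabla v)-w+\rho uz,\\
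v_t=-(\alpha_1u+\alpha_2w)v,\\
z_t=D_3\Delta z-\delta_z z-\rho uz+\beta w,\\
(D_1\nabla u-\xi_1u\nabla v)\cdot\nu=(D_2\nabla w-\xi_2w\nabla v)\cdot\nu=\partial_\nu z=0\quad\text{on }\partial\Omega .
\end{cases}\tag{1}
$$

Here $\mu\ge0$ and all other parameters are positive. The initial data are nonnegative, belong to $C^{2+\vartheta}(\overline\Omega)$ for some $\vartheta\in(0,1)$, and satisfy the boundary conditions.

### Previous results

- Tao and Winkler [1] proved global classical solvability for $n\le2$.
- For $n=2$, $\mu>0$ and $\beta<1$, Wang and Xu [2] proved boundedness and exponential convergence to $(1,0,0,0)$.
- For $n=3$ and normalized coefficients, Wang and Xu [3] obtained these conclusions when $v_0,w_0,z_0$ are small and $\beta\max\{1,\|u_0\|_\infty\}<1+(1+1/\min u_0)^{-1}$.

To my knowledge, the other results on boundedness or on higher-dimensional classical solvability, such as [4, 5, 6], modify the system or restrict its parameters. Shi, Wang and Yang [7] recently proved large-data regularity for chemotaxis with a consumed *diffusing* signal, also using localized entropy estimates. In (1) the attractant does not diffuse.

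### New results

**Theorem 1.** For every $n\ge2$, problem (1) has a unique global classical solution. It is nonnegative, and its $L^\infty$ norm grows at most polynomially in time.

**Theorem 2.** Assume also that $\mu>0$ and $u_0\not\equiv0$. Then the solution is bounded for every $\beta>0$, and $\|v(t)\|_\infty\le Ce^{-ct}$. Set
$$\beta_*=1+\delta_z/\rho,\qquad \mathcal D(t)=\|u(t)-1\|_\infty+\|w(t)\|_\infty+\|z(t)\|_\infty .$$

1. If $\beta<\beta_*$, then $\mathcal D(t)\le Ce^{-ct}$.
2. If $\beta=\beta_*$, then $\mathcal D(t)\le C/t$. If also $w_0+z_0\not\equiv0$, then $\mathcal D(t)\ge c/t$ for large $t$.
3. If $\beta>\beta_*$ and $w_0+z_0\not\equiv0$, then $\liminf_{t\to\infty}\min_{\overline\Omega}\min\{u,w,z\}\ge c_*$, where $c_*>0$ does not depend on the initial data.

Thus the theorem of [2] holds in every dimension, its boundedness assertion needs no condition on $\beta$, and its exponential convergence assertion holds exactly for $\beta<\beta_*$.

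The case $\mu=0$, $w_0=z_0=0$ of Theorem 1 gives large-data global regularity in every dimension for the Corrias–Perthame–Zaag system $u_t=\Delta u-\nabla\cdot(u\nabla v)$, $v_t=-uv$ [8].

### Method

We localize the entropy of [8, 1] in space but integrate it over the whole time interval. Then $x\mapsto(\sqrt u,\sqrt w)(x,\cdot)\in L^2(0,T)^2$ satisfies a Caccioppoli inequality, like a solution of an elliptic system. Section 4 proves a decay estimate for this map.

Section 5 uses the monotonicity of $v$ to find, at every point, a scale where that estimate applies. Obtaining such a scale from a weak Harnack inequality is an idea from the theory of diagonal elliptic systems (see [9]). The usefulness of time-monotone weights in Harnack estimates also appears in [10].

## 2. Preliminaries

For $x_0\in\overline\Omega$ let $B_r=\Omega\cap B(x_0,r)$, let $(g)_r$ be the mean of $g$ over $B_r$, and put
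$$\mathcal M_rg=\sup_{R\ge r}R^{-n}\int_{B_R}|g| .$$
Summing over dyadic annuli gives $r^{-n}\int_\Omega e^{-|x-x_0|/r}|g|\le C\mathcal M_rg$.

Besides standard linear parabolic theory, we use three facts.

**(F1)** There is $r_\Omega\in(0,1]$ such that for $r\le r_\Omega$ each $B_r$ is star-shaped with respect to a ball of radius comparable to $r$. Hence the Sobolev, Poincaré and Gagliardo–Nirenberg inequalities hold on $B_r$ with uniform scale-invariant constants, and
$$|g(x)-(g)_r|\le C\int_{B_r}|x-x'|^{1-n}|\nabla g(x')|\,dx' .$$
A *small* radius means one below a fixed constant, chosen so that this applies to all balls in the argument.

**(F2)** For $s$ in a bounded interval, the Neumann heat kernel satisfies [11, 12]
$$cs^{-n/2}e^{-C|x-x'|^2/s}\le p_s(x,x'),\qquad p_s+\sqrt s\,|\nabla p_s|\le Cs^{-n/2}e^{-c|x-x'|^2/s}.$$
The upper bound also holds for a Robin condition with a constant coefficient of either sign.

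**(F3)** (Gehring's lemma [9, Ch. V].) Let $0<\gamma<1$. Suppose that bounded $F,G\ge0$ satisfy
$$\operatorname{avg}_BF\le\eta\operatorname{avg}_{5B}F+C(\operatorname{avg}_{5B}F^\gamma)^{1/\gamma}+\operatorname{avg}_{5B}G$$
on all small balls $B\subset\mathbb R^n$, with $\eta\le\eta_0(n,\gamma)$. Then, for $p>1$ close to $1$,
$$(\operatorname{avg}_BF^p)^{1/p}\le C'\operatorname{avg}_{5B}F+C'(\operatorname{avg}_{5B}G^p)^{1/p}.$$
The range of $p$ and the constant $C'$ depend only on $n,\gamma,C$.

Write $u_1=u$, $u_2=w$, and let $g_1,g_2$ be the reaction terms in their equations. Put
$$h=\alpha_1u+\alpha_2w,\quad H(x,t)=\int_0^th,\quad \chi_i=\xi_i/D_i,\quad m_i=e^{\chi_iv},\quad a_i=u_i/m_i,\quad L=\|v_0\|_\infty .$$
Then $v=v_0e^{-H}$, $\partial_tm_i\le0$, and
$$m_i\partial_ta_i-D_i\nabla\cdot(m_i\nabla a_i)=g_i-a_i\partial_tm_i\ge g_i,\qquad\partial_\nu a_i=0.\tag{2}$$

**Lemma 1.** There is a unique maximal classical solution on an interval $[0,T_{\max})$, and it is nonnegative. If $T_{\max}<\infty$, then $u+w$ is unbounded.

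*Proof.* Write (2) as $\partial_ta_i-D_i\Delta a_i=\xi_i\nabla v\cdot\nabla a_i+g_i/m_i+\chi_ihva_i$. Given $(a_1,a_2,z)\in C([0,\tau];C^1(\overline\Omega))^3$, solve the ODE for $v$. Duhamel's formula then defines a contraction, for a time $\tau$ depending only on the $C^1$ norms of the data. The $L^p$ and Schauder estimates make the solution classical, and the maximum principle gives nonnegativity.

Suppose $T_{\max}<\infty$ and $u,w$ are bounded. Then $z$ and $\nabla z$ are bounded. For $2\le p<\infty$, the $L^p$ estimate for equations in divergence form and the formula for $v$ give
$$\int_0^t\|\nabla u_i\|_p^p\le C+C\int_0^t\|\nabla v\|_p^p,\qquad \|\nabla v(t)\|_p^p\le C+C\sum_i\int_0^t\|\nabla u_i\|_p^p .$$
By Gronwall's lemma, $\nabla v\cdot\nabla a_i$ lies in every $L^p(\Omega\times(0,T_{\max}))$. Hence $a_i\in W^{2,1}_p$ for all $p$. So $\nabla a_i$, and then $\nabla v$, are bounded, and the solution extends. ∎

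Integrating the equations gives
$$\frac d{dt}\int(u+w)=\mu\int u(1-u)-\int w,\qquad\frac d{dt}\int z\le\beta\int w-\delta_z\int z.\tag{3}$$
Hence $\int(u+w+z)\le C$. If $\mu>0$, the bound is eventually independent of the data.

**Conventions for Sections 3–6.** Fix $t_*\in(0,T_{\max})$ and let $T\in[t_*,T_{\max})$. Set
$$M=\max_i\|u_i\|_{L^\infty(\Omega\times(0,T))},\qquad\lambda=2+\log(1+T+M),\qquad\varepsilon=(1+T)^{-1}.$$
Constants $c,C$ are independent of $T$, $M$, $x_0$ and the radii. **The letter $K$ denotes any quantity of the form $C(1+T+\lambda)^C$, with $C\ge1$.** Our aim is to prove $M\le K$. Define
$$U_i=u_i+\varepsilon,\quad f_i=\sqrt{U_i},\quad\hat h=\sum_i\alpha_iU_i,\quad j=\sum_i\alpha_i\frac{|\nabla U_i|^2}{U_i},\quad\Pi(x)=1+\int_0^T(\hat h+uz)\,dt .$$
With $\mu_1=\mu$ and $\mu_2=0$, we have
$$g_i=-\mu_iU_i^2+\tilde g_i,\qquad|\tilde g_i|\le C(\hat h+uz).\tag{4}$$

A *weight* is a nonincreasing function $\omega:[0,T]\to[0,1]$. Put
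$$J_\omega(x)=\int_0^T\omega j\,dt,\qquad O_\omega(r)=\sum_i\int_0^T\omega\int_{B_r}|f_i-(f_i)_r|^2\,dx\,dt .$$
For $\omega=1_{[0,S]}$ we write $J_S$ and $O_S$.

We have $\nabla v=e^{-H}\nabla v_0-v\nabla H$ and $|\nabla h|^2\le\hat hj$. Thus $|\nabla H(t)|^2\le(H(t)+C)J_t$. Since $H_t=h$, it follows that
$$|\nabla v(t)|^2\le Ce^{-H(t)}(1+J_t),\qquad\int_0^Sh|\nabla v|^2dt+\Big(\int_0^Sh|\nabla v|\,dt\Big)^2\le C(1+J_S).\tag{5}$$

## 3. The localized entropy

**Lemma 2.** Let $0\le\zeta\not\equiv0$ be Lipschitz. Put $k_i(t)=\int\zeta^2U_i/\int\zeta^2$ and $l_i=\log(U_i/k_i)$. Then $|l_i|\le2\lambda$, and for $S\le T$
$$\int\zeta^2J_S\le C\sum_i\int_0^S\!\!\int|\nabla\zeta|^2U_il_i^2+C\lambda\int\zeta^2\Pi .\tag{6}$$

*Proof.* The bound on $l_i$ holds because $U_i,k_i\in[\varepsilon,M+\varepsilon]$. By Jensen's inequality, $\int\zeta^2U_il_i\ge0$. Hence
$$\mathcal F=\int\zeta^2\Big(\sum_i\frac{\alpha_i}{\xi_i}U_il_i+\frac12v|\nabla H|^2\Big)$$
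is nonnegative, and $\mathcal F(0)\le C\lambda\int\zeta^2$.

The choice of $k_i$ gives $\frac d{dt}\int\zeta^2U_il_i=\int\zeta^2l_i\,\partial_tU_i$. Also $\partial_t(\frac12v|\nabla H|^2)=v\nabla H\cdot\nabla h-\frac12hv|\nabla H|^2$. Integrating by parts,
$$\begin{aligned}
\mathcal F'+\int\zeta^2\Big(\sum_i\frac{\alpha_i}{\chi_i}\frac{|\nabla U_i|^2}{U_i}+\frac12hv|\nabla H|^2\Big)
={}&\int\zeta^2e^{-H}\nabla v_0\cdot\nabla h-\varepsilon\sum_i\alpha_i\int\zeta^2\frac{\nabla v\cdot\nabla U_i}{U_i}\\
&+\sum_i\frac{\alpha_i}{\xi_i}\int l_i\big(\zeta^2g_i-2\zeta\nabla\zeta\cdot(D_i\nabla U_i-\xi_iu_i\nabla v)\big).
\end{aligned}$$
The quadratic term in (4) has a good sign, because $U_i^2l_i\ge k_iU_il_i$. We apply Young's inequality, using $U_i\ge\varepsilon$ and $|\nabla v|^2\le C+2Lv|\nabla H|^2$, and obtain
$$\mathcal F'+c\int\zeta^2j\le C\varepsilon\mathcal F+C\sum_i\int|\nabla\zeta|^2U_il_i^2+C\lambda\int\zeta^2(\hat h+uz).$$
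Since $\varepsilon T\le1$, Gronwall's lemma gives (6). ∎

**Lemma 3.** We have $z\le K$ on $\Omega\times[0,T]$. For $0<r\le1$ and $1\le p\le1+2/n$,
$$\mathcal M_rH(T)\le C(1+T+\lambda^4)r^{-1/\lambda},\qquad\mathcal M_rJ_T\le Kr^{-3},\qquad(\mathcal M_r\Pi^p)^{1/p}\le K/r.\tag{7}$$

*Proof.* Write $H=H(\cdot,T)$, and let $A=\sup_{x_0,\,r\le1}r^{1/\lambda}\mathcal M_r(1+H)$, which is finite. Testing the $u$-equation with $\zeta^2$ and using (5) gives
$$\int_0^T\!\!\int\zeta^2uz\le C\int\zeta^2(1+H)+C\int\zeta|\nabla\zeta|(1+H)^{1/2}(1+J_T)^{1/2}.$$
Inserting this in (6) and absorbing, we get $\int\zeta^2J_T\le C\lambda^2\int(\zeta^2+|\nabla\zeta|^2)(1+H)$. Therefore
$$\mathcal M_r(1+J_T)\le C\lambda^2Ar^{-2-1/\lambda}.\tag{8}$$

Let $G=\int_0^T(D_1u+D_2w)\,dt$, which is comparable to $H$, and let $F=\int_0^T(\xi_1u+\xi_2w)\nabla v\,dt$. Since $g_1+g_2\le\mu$, adding the two cell equations gives
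$$\int(\nabla G-F)\cdot\nabla\varphi\le C(1+T)\int\varphi\qquad(\varphi\ge0).$$
Take $\varphi=p_s(x_0,\cdot)$, for which $\int\nabla G\cdot\nabla\varphi=-\frac d{ds}\int Gp_s$. By (5), (8) and (F2),
$$\int|F||\nabla p_s|\le C\lambda A^{1/2}s^{-1-1/(4\lambda)}.$$
Integration over $r^2<s<1$, together with $\int G\le CT$, yields
$$r^{-n}\int_{B_r}H\le C\int Gp_{r^2}\le C(1+T)+C\lambda^2A^{1/2}r^{-1/(2\lambda)}.$$
Hence $A\le C(1+T)+C\lambda^2A^{1/2}$. With (8), this proves the first two estimates in (7).

Next,
$$z(x_0,t)\le\|z_0\|_\infty e^{-\delta_zt}+\beta\int_0^te^{-\delta_zs}\int p_{D_3s}(x_0,x)\,w(x,t-s)\,dx\,ds.\tag{9}$$
The ranges $s\le(1+M)^{-1}$ and $s\ge1$ contribute at most $C$. The rest is covered by $O(\lambda)$ intervals $[r^2/4,r^2]$ with $r^{-1/\lambda}\le C$. Each contributes at most $C\mathcal M_rH\le CA$. Thus $z\le K$.

It follows that $\Pi\le KY$, where $Y=1+\int_0^T\hat h\,dt$. Since $|\nabla\sqrt Y|^2\le J_T$, Sobolev's inequality gives the last estimate in (7). ∎

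The next lemma removes the factor $\lambda$ from the leading terms.

**Lemma 4.** For every $\eta>0$, every weight $\omega$ and all small $r$,
$$\int_{B_r}J_\omega\le\eta\int_{B_{2r}}J_\omega+C_\eta r^{-2}O_\omega(2r)+Kr^{n-1}.\tag{10}$$
Moreover, there is a constant $p>1$ such that for all $S\le T$
$$(\mathcal M_rJ_S^p)^{1/p}\le C\mathcal M_rJ_S+K/r.\tag{11}$$

*Proof.* In (6), let $\zeta$ be the square of a standard cutoff between $B_r$ and $B_{2r}$. We estimate the first term on the right at a fixed time. Rescale to $r=1$, drop the index $i$, and put $\kappa=\sqrt k$, $s=1/n$ and $q=4/(2-s)$. Then
$$|\nabla\zeta|^2\le C\zeta^s,\qquad Ul^2\le C|f-\kappa|^2\big(1+\kappa^{-s}|f-\kappa|^s\big),\qquad\int\zeta^2|f-\kappa|^2\le2\kappa^2\int\zeta^2 .$$
Hölder's inequality gives $\int|\nabla\zeta|^2Ul^2\le C\|f-\kappa\|_{L^q(B_2)}^2$.

The triangle inequality in $L^2(\zeta^2dx)$ gives $|\kappa-(f)_2|\le C\|f-(f)_2\|_{L^2(B_2)}$. Since $q$ is below the Sobolev exponent, interpolation yields
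$$\int|\nabla\zeta|^2Ul^2\le\eta\int_{B_2}|\nabla f|^2+C_\eta\int_{B_2}|f-(f)_2|^2 .$$
This proves (10) for $\omega=1_{[0,S]}$, with last term $C\lambda\int_{B_{2r}}\Pi\le Kr^{n-1}$. General weights follow from $\omega=\int_0^11_{\{\omega>\tau\}}\,d\tau$.

Let $\gamma=n/(n+2)$. The Sobolev–Poincaré inequality at each time, followed by Minkowski's integral inequality, gives
$$r^{-n-2}O_S(2r)\le C\big((J_S^\gamma)_{2r}\big)^{1/\gamma}.$$
So (F3) applies to $J_S$ and $C\lambda\Pi$, extended by zero. Together with (7), it bounds the small radii in the supremum in (11). A finite covering gives $\|J_S\|_{L^p(\Omega)}\le K$, which handles the remaining radii. ∎

## 4. A decay estimate

Let $W_\omega(x)=\int_0^T\omega h|\nabla v|^2dt$, and let $d\pi_r=r^{-n}e^{-|x-x_0|/r}dx$ on $\Omega$.

**Lemma 5.** For small $r$, $0<R\le r$ and every weight $\omega$,
$$O_\omega(R)\le CR^{n+2}\mathcal M_rJ_\omega+Cr^{n+2}\int W_\omega\,d\pi_r+Kr^{n+1}.$$

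*Proof.* Fix $i$ and $t$, write $U=U_i$, and put $t_0=(t-r^2)_+$. Let $V>0$ solve
$$V_s=D_i\Delta V-\mu_iV^2,\qquad\partial_\nu V=0,\qquad V(t_0)=U(t_0).$$

*Gradient of $V$.* The function $I=|\nabla V|^2/V$ satisfies
$$I_s-D_i\Delta I=-2D_iV|\nabla^2\log V|^2-3\mu_iVI\le0 .$$
On $\partial\Omega$ it satisfies $\partial_\nu I\le CI$, where $C$ depends on the curvature. It attains its initial value in $L^1$. The Robin case of (F2) therefore gives
$$\sup_{B_r}I(t)\le C\int j(t-r^2)\,d\pi_r\quad(t\ge r^2),\qquad\sup_{B_r}I(t)\le C/\varepsilon\quad(t<r^2).\tag{12}$$

*Distance from $U$ to $V$.* Let $q=U/V$, $\psi(q)=(q-1)^2/(q+1)$ and $\Phi=V\psi(q)$. Direct calculation gives
$$(\sqrt U-\sqrt V)^2\le\Phi,\qquad|\psi'|\le3,\qquad0<q\psi''\le8,\qquad q\psi'^2\le9\psi .$$
Choose a smooth function $b_0$ with $b_0'(0)=1$ that is constant on $[1,\infty)$, and put
$$\varphi=\exp\Big(-\sqrt{1+|x-x_0|^2/r^2}-b_0\big(\operatorname{dist}(x,\partial\Omega)/r\big)\Big).$$
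Then $\varphi$ is comparable to $e^{-|x-x_0|/r}$, $\partial_\nu\varphi\ge0$, and $r|\nabla\varphi|+r^2|\Delta\varphi|\le C\varphi$. By (4),
$$\begin{aligned}
\frac d{ds}\int\varphi\Phi={}&-D_i\int\varphi V\psi''|\nabla q|^2-D_i\int\nabla\varphi\cdot\nabla\Phi+\xi_i\int u_i\nabla v\cdot(\varphi\psi''\nabla q+\psi'\nabla\varphi)\\
&-\mu_i\int\varphi V^2\big(q(q-1)\psi'+\psi\big)+\int\varphi\psi'\tilde g_i .
\end{aligned}$$
The term containing $\mu_i$ is nonpositive. Integrating the second term by parts and applying Young's inequality to the third, we obtain
$$\frac d{ds}\int\varphi\Phi\le Cr^{-2}\int\varphi\Phi+C\int\varphi\,(h|\nabla v|^2+\hat h+uz).$$
Since $\Phi(t_0)=0$ and $t-t_0\le r^2$, Gronwall's lemma and Poincaré's inequality for $\sqrt V$ give
$$\int_{B_R}|f_i-(f_i)_R|^2(t)\le CR^{n+2}\sup_{B_r}I(t)+C\int_{t_0}^t\!\int\varphi\,(h|\nabla v|^2+\hat h+uz).$$
Multiply by $\omega(t)$ and integrate in $t$. The claim follows from (12), (7) and the fact that $\omega(t)\le\omega(s)$ for $s\le t$. ∎

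The drift term $W_\omega$ is in general of the same size as $J_\omega$. A suitable weight makes it smaller. Given a nonincreasing $\bar v:[0,T]\to[0,L]$, $S\le T$ and $\Lambda>0$, define
$$d_S(x)=\sup_{t\le S}|v(x,t)-\bar v(t)|,\qquad\omega(t)=\exp\Big(\Lambda\big(e^{-(\alpha_1+\alpha_2)\varepsilon t}\bar v(t)-L\big)\Big)1_{[0,S]}(t).\tag{13}$$
Then $\omega$ is a weight and $e^{-\Lambda L}J_S\le J_\omega\le J_S$.

**Lemma 6.** There are constants $\theta\in(0,\frac12)$, $\Lambda>0$, $b\ge1$ and $\sigma>0$, independent of $\bar v$ and $S$, such that for small $r$
$$(d_S)_{br}\le\sigma\quad\Longrightarrow\quad\theta r\,\mathcal M_{\theta r}J_\omega\le\tfrac12r\,\mathcal M_rJ_\omega+K .$$

*Proof.* Apply (10) with $\eta=2^{-n-1}$ at each radius in $[\theta r,r/2]$, and then Lemma 5. After absorbing the term containing $\eta$, we get
$$\mathcal M_{\theta r}J_\omega\le C_0\mathcal M_rJ_\omega+C\theta^{-n-2}\Big(\int W_\omega\,d\pi_r+K/r\Big).\tag{14}$$
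The constants are independent of $\theta$ and of the weight. Fix $\theta$ with $(C_0+1)\theta\le\frac12$.

By Cauchy–Schwarz, $|\nabla H(t)|^2\le J_\omega\int_0^t\hat h/\omega\,ds$ for $t\le S$. Since $v$ is nonincreasing in time,
$$W_\omega\le C+2J_\omega\int_0^S(hv)(t)\int_0^t\frac{\omega(t)}{\omega(s)}(\hat hv)(s)\,ds\,dt .$$
Let $\hat v=e^{-(\alpha_1+\alpha_2)\varepsilon t}v$. Then $\hat v_t=-\hat h\hat v$ and $v\le C\hat v$, so the inner integral is always at most $C$. Outside $\mathcal A=\{d_S>1/\Lambda\}$ we have
$$\omega(t)/\omega(s)\le e^2e^{-\Lambda(\hat v(s)-\hat v(t))},$$
and there the inner integral is at most $C/\Lambda$. Since $\int_0^Shv\,dt\le L$, it follows that
$$W_\omega\le C+C\Lambda^{-1}J_\omega+C1_{\mathcal A}J_S .$$

The hypothesis gives $\pi_r(\mathcal A)\le C(e^{-b/2}+b^n\Lambda\sigma)$. By Hölder's inequality and (11),
$$\int W_\omega\,d\pi_r\le C\Big(\Lambda^{-1}+e^{\Lambda L}(e^{-b/2}+b^n\Lambda\sigma)^{1-1/p}\Big)\mathcal M_rJ_\omega+K/r .$$
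Choose $\Lambda$ large, then $b$ large, then $\sigma$ small. The right side of (14) is then at most $(C_0+1)\mathcal M_rJ_\omega+K/r$. ∎

## 5. A scale with small dissipation

Let $m\in C^1$ satisfy $1\le m\le m^*$ and $m_t\le0$, and put $\mathcal Ly=my_t-D\nabla\cdot(m\nabla y)$. Inequalities for $\mathcal L$ are meant weakly, with the Neumann condition on $\partial\Omega$. The constants in the next lemma do not depend on derivatives of $m$. The proof follows Moser [13].

**Lemma 7.** Let $y\ge0$ be Lipschitz, $r$ small and $0<\delta<\frac14$.

(a) If $\mathcal Ly\le0$ in $B_{2r}\times(t-\delta r^2,t)$, then
$$\sup_{B_r}y(t)\le C_\delta r^{-n}\sup_{t-\delta r^2<s<t}\int_{B_{2r}}y(s).$$

(b) Suppose $\mathcal Ly\ge0$ in $B_{8r}\times(0,r^2)$, and $y\ge1$ on a subset of $B_{2r}\times(0,(1-2\delta)r^2)$ of measure at least $\delta r^{n+2}$. Then $y\ge c_\delta>0$ on $B_{2r}\times[(1-\delta)r^2,r^2]$.

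*Proof.* (a) Since $m_t\le0$, for $p\ge2$ and every cutoff $\zeta$ we have
$$\frac d{dt}\int\zeta^2my^p+c\int\zeta^2|\nabla y^{p/2}|^2\le C\int(|\nabla\zeta|^2+\zeta|\zeta_t|)y^p .$$
Moser's iteration needs only this inequality and (F1). It gives the local $L^2$–$L^\infty$ estimate, and the usual interpolation lowers the exponent from $2$ to $1$.

(b) Rescale to $r=1$. For $G\ge1$ let $g=\log_+\frac1{y+e^{-G}}$. Then $0\le g\le G$ and $\mathcal Lg\le-Dm|\nabla g|^2$. Since $m_tg\le0$, every spatial cutoff satisfies
$$\frac d{dt}\int\zeta^2mg+\frac D2\int\zeta^2|\nabla g|^2\le C\int|\nabla\zeta|^2.\tag{15}$$
Thus $\int_0^1\int_{B_6}|\nabla g|^2\le CG$. So there is $s<1-2\delta$ such that $\int_{B_6}|\nabla g(s)|^2\le C_\delta G$ and $g(s)$ vanishes on a subset of $B_2$ of measure at least $\delta/2$. By Poincaré's inequality, $\int_{B_6}g(s)\le C_\delta\sqrt G$.

Using (15) again, $\int_{B_4}g(t)\le C_\delta\sqrt G$ for $t\in[s,1]$. By (a), $g\le C_\delta\sqrt G$ on $B_2\times[1-\delta,1]$. Choose $G$ so large that $C_\delta\sqrt G\le G-1$. Then $y\ge(e-1)e^{-G}$ on that set. ∎

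**Lemma 8.** Fix constants $N\ge1$ and $\eta_*\in(0,1)$, and a quantity $K_0$ of type $K$. Let $S=\sup\{t\le T:H(x_0,t)\le N\}$. Then there is $r\in[1/K,1/K_0]$ such that
$$E(r):=r^2\mathcal M_rJ_S\le\eta_* .$$

*Proof.* Constants may now depend on $N$ and $\eta_*$. Since the solution is bounded on $[0,t_*]$, we have $S\ge c$. Let $\delta=4^{-k}$, with a large integer $k\ge2$ to be fixed in Step 3.

For $r_l=2^{-l}\sqrt S$, divide $[0,S]$ into $4^l$ intervals of length $r_l^2$, called *windows*. Let $l_0$ be the first index with $r_{l_0}\le1/K_1$, where $K_1\ge K_0$ is a sufficiently large quantity of type $K$, chosen after $\delta$. Then $r_{l_0}\ge1/K$. We consider only $l\ge l_0$.

*Step 1: all but boundedly many scales are good.* Let $a$ be $a_1$ or $a_2$, and let $r=r_l$. For each window $I$ put $\kappa_I=\inf_{B_{8r}\times I}a$. Let $\kappa^l(t)$ be the corresponding step function, and put $R_l=\int_0^S\kappa^l$.

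The functions $\kappa^l$ increase with $l$ and are bounded by $a(x_0,\cdot)$. Since $H(x_0,S)\le N$, we have $R_l\le C$ and $r_l^2\kappa^l\le C$. Hence
$$\sum_lr_l^2\int_0^S(\kappa^l)^2\le\int_0^S\sum_l\min\{r_l^2a(x_0,t)^2,\,Cr_l^{-2}\}\,dt\le C\int_0^Sa(x_0,t)\,dt\le C.\tag{16}$$

Let $I^-$ be the initial part of $I$ of length $(1-2\delta)r^2$. Let $I'$ be the final part of length $\delta r^2$, which is a window of generation $l+k$. For a small constant $c_1=c_1(\delta)$, let $q_I$ be the largest $q\in[0,c_1r^{-2}]$ such that
$$\big|\{a\ge\kappa_I+q\}\cap(B_{2r}\times I^-)\big|\ge\delta r^{n+2}.$$
The value $q=0$ is admissible because $\delta$ is small.

By (2) and $z\le K$, we have $\mathcal La\ge-m(Ca^2+Ka)$. Therefore
$$y=\min\{a-\kappa_I,q_I\}+\Gamma\,(t-\inf I),\qquad\Gamma=C(\kappa_I+q_I)^2+K(\kappa_I+q_I),$$
is a nonnegative supersolution in $B_{8r}\times I$. Lemma 7(b) gives $\kappa_{I'}-\kappa_I\ge c_\delta q_I-\Gamma r^2$.

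When $c_1$ and $Kr^2$ are small, the terms of $\Gamma r^2$ containing $q_I$ can be absorbed. Summing over the windows gives
$$Y_l:=\sum_Ir_l^2q_I\le C_\delta\Big(R_{l+k}-R_l+r_l^2\int_0^S(\kappa^l)^2+Kr_l^2\Big).$$
By (16), $\sum_{l\ge l_0}Y_l\le C_\delta$. Call $l$ *good* if $Y_l<\min\{\delta,c_1\}$ for both $a_1$ and $a_2$. At most $C_\delta$ indices are not good.

*Step 2: the oscillation is small at a good scale.* In this step $C$ does not depend on $\delta$. Let $l$ be good and $r=r_l$, and put
$$\gamma=\frac2{n+2},\qquad X=r^{-n}\sum_i\int_0^S\!\!\int_{B_{2r}}(a_i-\kappa^l_i),\qquad\hat H=\int_0^S\hat h\,dt .$$
Since $q_I<c_1r^{-2}$, the set $Z_I=\{a_i>\kappa_I+q_I\}\cap(B_{2r}\times I)$ has measure at most $C\delta r^{n+2}$. The parabolic embedding into $L^{2+4/n}$, applied to $f_i$, gives
$$\iint_{Z_I}U_i\le C\delta^\gamma r^2\Big(\sup_I\int_{B_{2r}}U_i+\int_I\!\int_{B_{2r}}j\Big).$$
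For a cutoff $\zeta$ between $B_{2r}$ and $B_{4r}$,
$$\frac d{dt}\int\zeta^2U_i\le C\int_{B_{4r}}\big(r^{-2}U_i+j+h|\nabla v|^2+\hat h+uz\big).$$
To bound the supremum over $I$, integrate this inequality from a time in the preceding window and average over that time. For the first window, integrate from $0$. Summing over $I$ and using (5), (7) and $Kr\le1$, we obtain
$$X\le C\delta+C\delta^\gamma\big(1+(\hat H)_{4r}+E(r)\big).$$
Since $|\nabla\sqrt{\hat H}|^2\le J_S$, Poincaré's inequality gives
$$(\hat H)_{4r}\le C(\hat H)_{2r}+CE(r)\le C(1+X+E(r)).$$
For small $\delta$ we conclude that $X\le C\delta^\gamma(1+E(r))$.

To pass from $a_i$ to $u_i$, let $v_*$ solve
$$v_*'=-v_*\sum_i\alpha_ie^{\chi_iv_*}\kappa^l_i,\qquad v_*(0)=v_0(x_0).$$
The function $v(x,\cdot)$ solves the same ODE with $a_i(x,\cdot)$ in place of $\kappa^l_i$. Since $\int_0^S\kappa_i^l\le C$, Gronwall's lemma gives
$$\sup_{t\le S}|v(x,t)-v_*(t)|\le Cr+C\sum_i\int_0^S(a_i-\kappa^l_i)(x,t)\,dt\qquad(x\in B_{2r}).$$
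Using $|\sqrt s-\sqrt{s'}|^2\le|s-s'|$ and $r\le\delta$, we get
$$O_S(2r)\le\sum_i\int_0^S\!\!\int_{B_{2r}}|u_i-e^{\chi_iv_*}\kappa^l_i|\le Cr^n(X+r)\le C\delta^\gamma r^n(1+E(r)).\tag{17}$$

*Step 3: iteration.* At every scale,
$$E(r/2)\le\max\Big\{\tfrac14E(r),\ 2^nr^{2-n}\int_{B_r}J_S\Big\}\le2^nE(r).$$
At a good scale we use (10) and (17). Choosing first $\eta$, then $\delta$, then $K_1$, we get $E(r/2)\le\frac12E(r)+\frac14\eta_*$.

As long as $E>\eta_*$, each good step therefore multiplies $E$ by at most $\frac34$. There are at most $C$ other steps, and $E(r_{l_0})\le K$ by (7). So $E(r_l)\le\eta_*$ for some $l$ with $l_0\le l\le l_0+C(1+\log K)$. This radius is at least $1/K$. ∎

## 6. Proof of Theorem 1

**Proposition 9.** For all $x_0\in\overline\Omega$ and $0<R\le1$, we have $\mathcal M_R(1+J_T)\le K/R$.

*Proof.* Take $\theta,\Lambda,b,\sigma$ from Lemma 6, and fix $N\ge1$ with $Le^{-N}\le\sigma/2$. Let $S$ and $r$ be given by Lemma 8, with $\eta_*$ to be fixed below. We choose $K_0$ so large that $r$ is small and $Kr\le\eta_*$ for the quantity $K$ in Lemma 6.

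In (13) take $\bar v(t)=(v(\cdot,t))_{br}$. Put
$$s_k=\theta^kr,\qquad\Delta_k=(d_S)_{bs_k},\qquad E_k=s_k^2\mathcal M_{s_k}(1+J_S).$$
By (5), both $\sup_{t\le S}|\nabla v|$ and $|\nabla d_S|$ are at most $C(1+J_S)^{1/2}$. So (F1) gives
$$\Delta_0\le CE_0^{1/2},\qquad\Delta_{k+1}\le\Delta_k+CE_k^{1/2}.$$
If $\Delta_0,\dots,\Delta_{k-1}\le\sigma$, then Lemma 6 yields
$$s_k\mathcal M_{s_k}J_S\le e^{\Lambda L}\big(r\mathcal M_rJ_S+2K\big),\tag{18}$$
and hence $E_k\le C\theta^k\eta_*$, with $C$ independent of $\eta_*$. Fix $\eta_*$ small enough. Induction then gives $\Delta_k\le C\sqrt{\eta_*}\le\sigma/4$ for all $k$. Letting $k\to\infty$, we also get $d_S(x_0)\le\sigma/4$.

If $S<T$, then $H(x_0,S)=N$, so $\bar v(S)\le Le^{-N}+\sigma/4\le3\sigma/4$. For $t\ge S$, both $v(x,t)$ and $\bar v(t)$ lie in $[0,\bar v(S)+d_S(x)]$. Hence $d_T\le d_S+3\sigma/4$.

In either case, $(d_T)_{bs_k}\le\sigma$ for every $k$. By Lemma 6, estimate (18) therefore holds with $T$ in place of $S$. Its right side is at most $K$, by (7) and $r\ge1/K$. This proves the claim for $R\le r$. For $R\ge r$ it follows directly from (7). ∎

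Proposition 9, (5) and (F2) give
$$\int|\nabla p_{D_is}(x_0,\cdot)|\,|\nabla v(\cdot,t)|\le Ks^{-3/4}\exp\Big(-\tfrac12\min_{\overline\Omega}H(t)\Big)\qquad(0<s\le1,\ t\le T).\tag{19}$$
Apply Duhamel's formula to $u_i$ on $[(t-\tau)_+,t]$, where $\tau\le1$. Using the mass bound, (19) and $g_i\le C+KM$, we find
$$M\le C\tau^{-n/2}+KM\tau^{1/4}.$$
The choice $\tau=(2K)^{-4}$ gives $M\le K$, that is,
$$M\le C\big(3+T+\log(1+T+M)\big)^C .$$
Hence $M\le C(1+T)^C$. By Lemma 1, $T_{\max}=\infty$. Lemma 3 gives the bound for $z$, and $v\le L$. ∎

## 7. Proof of Theorem 2

We now know that $\lambda\le C\log(2+T)$ and $K\le C(1+T)^C$. By (7), $\mathcal M_rH(T)\le C(1+T)r^{-1/2}$ for $r\le1$. Integrating (9) in time therefore gives
$$\sup_x\int_0^Tz(x,t)\,dt\le C(1+T).\tag{20}$$

**Lemma 10.** We have $H(x_0,T)\ge cT$ for all $x_0\in\overline\Omega$ and all large $T$.

*Proof.* Write $a=a_1$ and $m=m_1$. Since $u_0\not\equiv0$, we have $a>0$ for $t>0$. By (2), the function $y=\log_+(1/a)$ satisfies
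$$\mathcal Ly\le-D_1m|\nabla y|^2+m(\mu u+\rho z-\mu)1_{\{a<1\}}\le C(1+z).$$
Since $|\{a<1\}|\ge|\Omega|-\int u$ and $m_t\le0$,
$$\frac d{dt}\int my+D_1\int|\nabla y|^2+\mu|\Omega|\le C\int(u+z).$$
By (3), $\int_0^T\!\int(u^2+z)\le C+C\int_0^T\!\int u$. Hence, for large $T$,
$$\int_1^{T-1}\!\!\int u\ge cT,\qquad\int_1^T\!\!\int(u^2+|\nabla y|^2)\le CT .$$

By Cauchy–Schwarz, the set $\{a\ge c\}$ has measure at least $cT$ in $\Omega\times(1,T-1)$. So on a set of times of measure at least $cT$ we have both $|\{a\ge c\}|\ge c$ and $\int|\nabla y|^2\le C$. By Poincaré's inequality, there is $\mathcal T\subset(2,T)$ with $|\mathcal T|\ge cT$ and $\int y(t-1)\le C$ for $t\in\mathcal T$.

Fix $t\in\mathcal T$. Put $r_k=2^{-k}r_\Omega$, $Q_0=\Omega\times(t-1,t)$, and $Q_k=B_{r_k}\times(t-r_k^2,t)$ for $k\ge1$. By comparison, $y$ is bounded in $Q_0$ by the sum of the following nonnegative solutions for the operator $\mathcal L$:

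- the solution with initial value $y(t-1)$ and no source;
- for each $k\ge0$, the solution with initial value $0$ and source $C(1+z)1_{Q_k\setminus Q_{k+1}}$.

The series converges uniformly, because $z$ is bounded on $Q_0$ and $Q_k$ has duration tending to $0$. Since $m_t\le0$, the $k$-th solution has mass at most $C\iint_{Q_k}(1+z)$ at each time. It has no source in $Q_{k+1}$. Lemma 7(a) therefore gives
$$y(x_0,t)\le C+C\sum_{k\ge0}r_k^{-n}\iint_{Q_k}(1+z).$$
Integrating in $t$ and using (20), we get $\int_{\mathcal T}y(x_0,t)\,dt\le CT$. Since $a\ge e^{-y}$, Jensen's inequality gives $\int_{\mathcal T}a(x_0,t)\,dt\ge cT$. ∎

In particular, $\|v(t)\|_\infty\le Ce^{-ct}$.

From now on $t$ is large, depending on the solution. The symbol $\mathfrak e$ denotes any term that decays exponentially in $t$, uniformly in $x$, with constants that may depend on the solution. The constants $c,C$ depend only on $\Omega$ and the parameters, except in the decay rates of parts 1 and 2.

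### Boundedness

Define
$$e_i(x,t)=\xi_i\int_0^te^{-(t-s)}\int\nabla_{x'}p_{D_i(t-s)}(x,x')\cdot(u_i\nabla v)(x',s)\,dx'\,ds .$$
The gradient of $p_{D_i\tau}$ is bounded uniformly for $\tau\ge1$. So (19), Lemma 10 and the polynomial bounds give $e_i=\mathfrak e$. The functions $\tilde u=u-e_1$ and $\tilde w=w-e_2$ satisfy Neumann conditions and
$$\tilde u_t-D_1\Delta\tilde u=\mu u(1-u)-\rho uz+\mathfrak e,\qquad\tilde w_t-D_2\Delta\tilde w=-\tilde w+\rho uz.\tag{21}$$
Since $u(1-u)\le1-u$, comparison gives
$$u\le1+\mathfrak e.\tag{22}$$

Put $X=\int u$ and $Y=\int(w+z)$. Then $|Y'|\le CY$. By (22), the pair $(\tilde w,z)$ solves a linear system of heat equations with bounded zeroth-order coupling and forcing $\mathfrak e$. The $L^1$–$L^\infty$ estimate for such systems gives
$$\|w(t)\|_\infty+\|z(t)\|_\infty\le CY(t)+\mathfrak e.\tag{23}$$
So the solution is bounded, and the bound is eventually independent of the data. In particular, $|X'|\le CX$.

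### Lower bounds

We use two elementary observations.

**(P)** Suppose $y\ge\mathfrak e$, $\partial_\nu y=0$ and $y_t\ge D\Delta y-Cy+q+\mathfrak e$, where $q\ge0$. Then (F2) gives
$$y(\cdot,t)\ge c\int y(t-2)+c\int_{t-2}^{t-1}\!\!\int q+\mathfrak e .$$

**(E)** Suppose $Z>0$ and $Z'\ge-CZ$. Suppose also that $Z'(t)\ge cZ(t)$ whenever $Z\le\eta$ on $[t-\tau,t]$. Then $\liminf Z\ge\eta e^{-C\tau}$. Indeed, $Z$ cannot stay below $\eta$ forever, and after falling below $\eta$ it can decrease only for a time $\tau$.

Applying (P) to $\tilde u$ and $z$, using $(\int w)'\ge-\int w$, and applying the $L^1$–$L^\infty$ estimate to $\tilde u$, we get
$$cX+\mathfrak e\le u\le CX+\mathfrak e,\qquad z\ge cY+\mathfrak e.\tag{24}$$

If $X\le\eta$ on $[t-\tau,t]$, then (3) gives $Y(t)\le C\eta+Ce^{-c\tau}$. For small $\eta$ and large $\tau$, (23) and (24) then make $u(t)$ and $z(t)$ so small that $X'(t)\ge\mu X(t)/2$. By (E) and (24), $u\ge c$ for large $t$. Comparison in the equation for $1-\tilde u$ now gives
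$$1-u(\cdot,t)\le C\int_0^te^{-c(t-s)}Y(s)\,ds+\mathfrak e.\tag{25}$$

### The threshold

For $\kappa>1$, the function $Y_\kappa=\int(\kappa w+z)$ is comparable to $Y$ and satisfies
$$Y_\kappa'=(\beta-\kappa)\int w+\int\big((\kappa-1)\rho u-\delta_z\big)z.\tag{26}$$

*Case $\beta<\beta_*$.* Take $\max\{1,\beta\}<\kappa<\beta_*$. By (22) and (26), $Y_\kappa'\le-cY_\kappa$ for large $t$. Then (22), (23) and (25) give part 1.

*Case $\beta=\beta_*$.* Take $\kappa=\beta$, so that $Y_\kappa'=-\delta_z\int(1-u)z$. By (21) and (22), the function $y=1-\tilde u$ satisfies
$$y\ge\mathfrak e,\qquad y_t-D_1\Delta y=-(\mu u+\rho z)y+\rho z+\mathfrak e .$$
By (P) and (24), $1-u\ge cY+\mathfrak e$. Hence $Y_\kappa'\le-cY_\kappa^2+\mathfrak e$, and so $Y\le C/t$. Now (22), (23) and (25) give $\mathcal D(t)\le C/t$.

If $w_0+z_0\not\equiv0$, then $Y_\kappa>0$, and the bound just proved gives $Y_\kappa'\ge-CY_\kappa/t$. Thus $Y(t)\ge ct^{-C}$, and $Y(s)\le CY(t)$ for $t/2\le s\le t$. Then (25) gives $1-u\le CY$. Therefore $Y_\kappa'\ge-CY_\kappa^2$ and $Y\ge c/t$. This proves part 2.

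*Case $\beta>\beta_*$.* Take $\beta_*<\kappa<\beta$. If $Y_\kappa\le\eta$ on $[t-\tau,t]$, then (25) gives
$$u(\cdot,t)\ge1-C\eta-Ce^{-c\tau}+\mathfrak e .$$
For small $\eta$ and large $\tau$, (26) then yields $Y_\kappa'(t)\ge cY_\kappa(t)$. By (E), $\liminf Y\ge c$. So $z\ge c$ for large $t$ by (24), and $w\ge c$ by (P) applied to $\tilde w$. These constants do not depend on the data, which proves part 3. ∎
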